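\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\op}{\textnormal{op}}
\newcommand{\Ab}{\textnormal{Ab}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\Zsp}{Zsp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\PE}{PE}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bE}{\bar{\mathcal{E}}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\limone}{{\varprojlim}^{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
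\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title{Exact Structures and Purity without Products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18E05, 18E10, 18E40, 16D70, 06B15}
\keywords{Exact structure, purity, Ziegler spectrum, definable subcategory, flat cotorsion module, algebraic lattice}

\begin{abstract}
We construct a Ziegler topology for every locally finitely presented additive category and use it to classify the exact structures on every essentially small additive category. This extends theorems of Schlegel and Sauter. The open subspace that governs exact structures is shown to be the spectrum of a locally coherent category. We answer a question of Sauter on Ziegler-closed sets for countable categories, and a variant of it in general. Finally, every distributive algebraic lattice with at most $\aleph_1$ compact elements is a lattice of exact structures, and this bound is optimal.
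\end{abstract}

\maketitle

\section*{Introduction}

An additive category usually carries many exact structures. There is always a largest one, $\cE_\top$, by a theorem of Rump \cite{Rump}, and for idempotent complete categories Enomoto described all of them by Serre subcategories of a functor category \cite{Enomoto}. Schlegel connected this subject with purity \cite{Schlegel}. If $\cA$ is a locally finitely presented category \emph{with products}, then an exact structure $\cE$ on $\fp\cA$ extends to an exact structure $\bE$ on $\cA$. He proved that passing to the indecomposable $\bE$-injectives identifies the exact structures on $\fp\cA$ with the closed subsets of the Ziegler spectrum $\Zsp\cA$ that contain the indecomposable $\bE_\top$-injectives.

The products are used to embed $\cA$ into a locally coherent category, and this embedding is the source of Ziegler's topology \cite{Ziegler, CB, Herzog, Krause}. They exist only if $\fp\cA$ has weak cokernels, which fails already for the flat right modules over a ring that is not left coherent. Sauter extended the classification to all idempotent complete categories \cite{Sauter}. She obtains a topology on the set of indecomposable pure-injectives that are not $\bE_\top$-injective, and she leaves open whether $\Zsp\cA$ itself carries a topology.

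We construct such a topology. Let $\cC$ be any essentially small additive category and $\cA$ its ind-completion. A functor $F\colon\cC\to\Ab$ extends to a functor $\bar F\colon\cA\to\Ab$ commuting with filtered colimits. For a hereditary torsion class $\cT$ in $(\cC,\Ab)$ let $\cU_\cT$ be the set of points of $\Zsp\cA$ on which $\bar F$ vanishes for all $F\in\cT$. We call $\cT$ \emph{complete} if every object of $\cA$ has a morphism $u$ to an object on which these functors vanish, such that $\bar F(u)$ is injective for all torsion-free $F$.

\medskip\noindent
\textbf{Theorem A.} (Theorem \ref{top}, Proposition \ref{ft}, Example \ref{aleph}) \textit{The assignment $\cT\mapsto\cU_\cT$ is a bijection from the complete hereditary torsion classes to the closed sets of a topology on $\Zsp\cA$. If $\cA$ has products, this is the Ziegler topology. If $\cA$ has products or $\cC$ is countable, the complete classes are exactly those of finite type. The latter fails for a category $\cC$ of cardinality $\aleph_1$.}
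\medskip

With this topology, \cite[Theorem B]{Schlegel} holds with no hypothesis on $\cC$.

\medskip\noindent
\textbf{Theorem B.} (Theorem \ref{main}) \textit{Taking fp-$\bE$-injectives, respectively indecomposable $\bE$-injectives, gives bijections from the exact structures $\cE$ on $\cC$ to}
\begin{itemize}
\item[(1)] \textit{the definable subcategories of $\cA$ that contain the fp-$\bE_\top$-injectives, and}
\item[(2)] \textit{the closed subsets of $\Zsp\cA$ that contain the indecomposable $\bE_\top$-injectives.}
\end{itemize}
\medskip

For idempotent complete $\cC$, the sets in (2) are the ones found by Sauter, so our topology extends hers.

Without products, the pure-injective objects of $\cA$ are never the injectives of a Grothendieck category, see Remark \ref{no}. So the purity categories of \cite{Schlegel} are not available. We show that a stable version always exists. Let $\bD_\cE$ be the locally coherent category of $\cE$-effaceable functors $\cC^\op\to\Ab$, and let $\cU_\cE$ be the set of indecomposable $\bE$-injectives.

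\medskip\noindent
\textbf{Theorem C.} (Theorem \ref{stable}) \textit{The functor $X\mapsto\Ext^1_{\bE}(-,X)|_\cC$ induces an equivalence from the pure-injective objects of $\cA$, modulo the $\bE$-injectives, to the injective objects of $\bD_\cE$. It also induces a homeomorphism $\Zsp\cA\setminus\cU_\cE\to\Sp\bD_\cE$.}
\medskip

Thus Sauter's space is a spectrum in the sense of Herzog and Krause. In particular it has a basis of quasi-compact open sets. For Artin algebras, a comparison of this kind underlies \cite{KrauseSt}. As an application we extend the correspondence between endofinite modules and maximal exact structures \cite[Theorem C]{Schlegel} to all essentially small exact categories, see Corollary \ref{endo}.

Sauter also proposed a candidate for the closed sets of $\Zsp\cA$. She calls a definable subcategory \emph{strongly definable} if it is closed under pure subobjects, pure-injective envelopes and quasi-products, and she asks whether these subcategories cut out the closed sets of a topology \cite[Section 2]{Sauter}. We call a subcategory \emph{saturated} if it is closed under coproducts, pure subobjects, pure quotients, pure-injective envelopes and quasi-products of pure-injective objects. Strongly definable subcategories are saturated.

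\medskip\noindent
\textbf{Theorem D.} (Theorem \ref{sat}, Theorem \ref{count}) \textit{A saturated subcategory $\cX$ is definable and is determined by $\Zsp\cA\cap\cX$. These sets are closed, and they are stable under finite unions and arbitrary intersections. If $\cC$ is countable, saturated subcategories are strongly definable, so Sauter's question has a positive answer.}
\medskip

For uncountable $\cC$ we do not settle the question in its original form, which demands closure under quasi-products of arbitrary objects. Our last result concerns the lattices that occur in Theorem B. It rests on theorems of Wehrung and R\r{u}\v{z}i\v{c}ka on congruence lattices.

\medskip\noindent
\textbf{Theorem E.} (Theorem \ref{lattice}) \textit{The exact structures on $\cC$ form a distributive algebraic lattice. Every distributive algebraic lattice with at most $\aleph_1$ compact elements arises in this way, even with $\cC$ abelian. There is one with $\aleph_2$ compact elements that does not arise.}

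\section{Preliminaries}

Throughout, $\cC$ is an essentially small additive category, not necessarily idempotent complete, and functors are additive. We call $\cC$ \emph{countable} if it has countably many isomorphism classes and countable morphism groups.

\subsection{The ind-completion.} We identify $\cC$ with the representable functors in $\Mod\cC=(\cC^\op,\Ab)$. Let $\cA\subseteq\Mod\cC$ consist of the flat functors, that is, the filtered colimits of objects of $\cC$. Then $\cA$ is locally finitely presented, and every locally finitely presented additive category is of this form. The category $\cA$ has products if and only if $\cC$ has weak cokernels. In this case $(\cC,\Ab)$ is locally coherent and $\cA$ is closed under products in $\Mod\cC$. See \cite[Sections 1--2]{CB}. Products are always formed in $\Mod\cC$.

For $F\in(\cC,\Ab)$ and $X\in\Mod\cC$ put $\bar F(X)=X\otimes_\cC F$. This commutes with colimits in both variables and is exact in $F$ if $X\in\cA$. For a morphism $f$ in $\cC$ put $G_f=\coker\Hom_\cC(f,-)$, so that $\bar G_f(X)=\coker\Hom(f,X)$. A full subcategory of $\cA$ is \emph{definable} if it is the common vanishing locus of a family of functors $\bar G_f$.

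A sequence in $\cA$ is \emph{pure-exact} if it is short exact in $\Mod\cC$. Every $\bar F$ is exact on such sequences. Conversely, $u$ is a pure monomorphism if all $\bar G_f(u)$ are injective. Since $\cA$ is closed under extensions in $\Mod\cC$, it is closed under pushouts along pure monomorphisms. Let $\lambda$ be the cardinality of a skeleton of $\cC$, or $\aleph_0$ if that is finite. Any $\lambda$ elements of an object of $\cA$ lie in a pure subobject of cardinality at most $\lambda$. If $\cC$ is countable, then a countable object of $\cA$ is the colimit of a sequence in $\cC$, and the same holds for morphisms between countable objects.

\subsection{Pure-injective objects.} An object $Q\in\cA$ is pure-injective if and only if $\Ext^n_{\Mod\cC}(X,Q)=0$ for all $X\in\cA$ and $n\geq1$. Every $X\in\cA$ has a pure-injective envelope $X\to\PE(X)$ by \cite[Theorem 6]{HerzogPE}. Let $\Zsp\cA$ denote the isomorphism classes of indecomposable pure-injectives. The following facts are known, compare \cite{BG}.

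\begin{lem}\label{local}
If $Q$ is pure-injective, then idempotents lift modulo every ideal of $\End(Q)$. If $Q$ is also indecomposable, then $\End(Q)$ is local. Moreover, $\Zsp\cA$ is a set.
\end{lem}

\begin{proof}
Let $S=\End(Q)$ and let $0\to K\to P\to M\to0$ be an exact sequence of flat right $S$-modules with $P$ free. Applying $-\otimes_SQ$ gives a pure-exact sequence in $\cA$. By adjunction, $\Hom_S(P,S)\to\Hom_S(K,S)$ is surjective. Thus $\Ext^1_S(M,S)=0$, so $S$ is a right cotorsion ring. By \cite{GH1} such a ring is von Neumann regular modulo its radical, and idempotents lift modulo the radical. This gives the second claim, and the first follows by \cite[Section 1]{Nicholson}. An indecomposable pure-injective is the envelope of any non-zero pure subobject, and there is one of cardinality at most $\lambda$.
\end{proof}

\subsection{Exact structures.}\label{ex} We refer to \cite{Buehler} for exact structures, and we speak of $\cE$-exact sequences, $\cE$-monomorphisms and $\cE$-epimorphisms. Let $\cE$ be an exact structure on $\cC$. A functor in $\Mod\cC$ is \emph{$\cE$-effaceable} if each of its elements is annihilated by an $\cE$-epimorphism. We need the following results of Positselski \cite[Lemma 1.5, Section 2, Corollary 5.4]{Positselski}.
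\begin{itemize}
\item[(L1)] The filtered colimits of direct summands of $\cE$-exact sequences form an exact structure $\bE$ on $\cA$, which restricts to $\cE$ on $\cC$.
\item[(L2)] A morphism in $\cA$ is an $\bE$-epimorphism if and only if its cokernel in $\Mod\cC$ is $\cE$-effaceable.
\item[(L3)] There are enough $\bE$-injectives.
\end{itemize}
By (L2), pure-exact sequences are $\bE$-exact, so $\bE$-injectives are pure-injective. An object $X$ is \emph{fp-$\bE$-injective} if $\Ext^1_{\bE}(C,X)=0$ for all $C\in\cC$. We write $\cX_\cE$ for the class of these objects and $\cU_\cE$ for the set of indecomposable $\bE$-injectives.

\subsection{Spectra.}\label{sp} Let $\cB$ be a locally coherent category. The indecomposable injectives form a space $\Sp\cB$. Its closed sets correspond bijectively to the Serre subcategories $\cS$ of $\fp\cB$, via $\cS\mapsto\{I\mid\Hom(\cS,I)=0\}$. The quotient $\cB/\varinjlim\cS$ is locally coherent, its finitely presented objects form $\fp\cB/\cS$, and its spectrum is this closed set. The classes $\varinjlim\cS$ are the hereditary torsion classes of finite type. See \cite{Herzog, Krause}.

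\section{The Ziegler spectrum without products}

Let $\cT$ be a hereditary torsion class in $(\cC,\Ab)$ and let $tF$ be the torsion part of $F$. Put
\[
\cX_\cT=\{X\in\cA\mid\bar F(X)=0\text{ for all }F\in\cT\},\qquad\cU_\cT=\Zsp\cA\cap\cX_\cT .
\]
The class $\cX_\cT$ is closed under coproducts, filtered colimits, pure subobjects, pure quotients and pure extensions. For a class $\cX\subseteq\cA$ let $\Ann\cX$ consist of all $F$ such that $\bar F$ vanishes on $\cX$. This is a hereditary torsion class.

A morphism $u$ in $\cA$ is \emph{$\cT$-monic} if $\bar F(u)$ is injective for every torsion-free $F$. It suffices to test finitely generated $F$. Thus $\cT$ is \emph{complete} if every object of $\cA$ has a $\cT$-monic morphism to an object of $\cX_\cT$.

\begin{lem}\label{basic}
\begin{itemize}
\item[(1)] The $\cT$-monic morphisms are closed under transfinite composition, filtered colimits, direct summands and pushouts along pure monomorphisms. If $vu$ is $\cT$-monic, then so is $u$.
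\item[(2)] A morphism $f$ in $\cC$ is $\cT$-monic if and only if $G_f\in\cT$.
\item[(3)] A $\cT$-monic morphism starting in $\cX_\cT$ is a pure monomorphism.
\end{itemize}
\end{lem}

\begin{proof}
(1) For pushouts use the five lemma. The rest is clear.

(2) The kernel of $F(f)$ is $\Hom(G_f,F)$.

(3) For $X\in\cX_\cT$ and any $F$, the map $\bar F(X)\to\overline{F/tF}(X)$ is bijective.
\end{proof}

The next lemma produces points. It adapts the construction of indecomposable flat cotorsion modules by Guil Asensio and Herzog \cite{GH2}. Recall that a non-zero object is \emph{uniform} if any two non-zero subobjects have non-zero intersection.

\begin{lem}\label{crit}
Let $\Psi$ be a functor from $\cA$ to a Grothendieck category that commutes with filtered colimits and sends pure monomorphisms to monomorphisms. Let $L\subseteq\Psi W$ be uniform, and call a morphism $\varphi$ starting in $W$ \emph{faithful} if $\Psi\varphi$ is monic on $L$. Then there is a faithful $\varphi\colon W\to U$ with $U\in\Zsp\cA$ such that every $\psi\colon U\to Z$ with $\psi\varphi$ faithful is a split monomorphism.
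\end{lem}

\begin{proof}
The colimit of a chain of faithful morphisms is faithful. Given a faithful $W\to V$, well-order the pairs $(f,y)$ with $y\in\bar G_f(V)$. We build a chain $(V_\alpha)$ starting in $V$, taking colimits at limit ordinals. If some morphism $V_\alpha\to V'$ annihilates the image of $y_\alpha$ and has a faithful composite with $W\to V_\alpha$, put $V_{\alpha+1}=V'$. Otherwise put $V_{\alpha+1}=V_\alpha$. Call the colimit $V^+$, and let $V_\infty$ be the colimit of $W\to W^+\to W^{++}\to\cdots$.

Suppose that $\chi\colon V_\infty\to Z$ has a faithful composite with $W\to V_\infty$ and annihilates $y\in\bar G_f(V_\infty)$. Then $y$ comes from some term of the sequence, and the first alternative held when it was treated. So $y=0$, and $\chi$ is a pure monomorphism.

Let $\iota\colon V_\infty\to U$ be a pure-injective envelope and $\varphi\colon W\to U$ the induced faithful morphism. If $\psi\varphi$ is faithful, then $\psi\iota$ is a pure monomorphism. Hence $\iota=r\psi\iota$ for some $r$, and $r\psi$ is invertible by minimality. Finally, let $e\in\End(U)$ be idempotent. The kernels of $\Psi(e\varphi)$ and $\Psi((1-e)\varphi)$ on $L$ have zero intersection, so one of them vanishes. Thus $e$ or $1-e$ is a monomorphism, and $U$ is indecomposable.
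\end{proof}

\begin{thm}\label{top}
The complete hereditary torsion classes are closed under finite intersections and arbitrary joins. For complete classes we have
\[
\cT=\Ann\cU_\cT=\Ann\cX_\cT,\qquad\cU_{\cT_1\cap\cT_2}=\cU_{\cT_1}\cup\cU_{\cT_2},\qquad\cU_{\bigvee\cT_i}=\bigcap\cU_{\cT_i}.
\]
Hence $\cT\mapsto\cU_\cT$ is an order reversing bijection from the complete classes to the closed sets of a topology on $\Zsp\cA$.
\end{thm}

\begin{proof}
The classes $0$ and $(\cC,\Ab)$ are complete and give $\Zsp\cA$ and $\emptyset$.

Let $\cT$ be complete and $F\notin\cT$. Put $F'=F/tF$. Some $F'(C)$ is non-zero and so has a uniform subgroup $L$. Apply Lemma \ref{crit} to $\bar F'$ and $L$. We obtain $U\in\Zsp\cA$ with $\bar F'(U)\neq0$ such that every $\cT$-monic morphism starting in $U$ splits. By completeness $U\in\cU_\cT$. Since $\bar F(U)\neq0$, the first formula follows.

Let $\cT=\cT_1\cap\cT_2$. For $W\in\cA$ choose $\cT_i$-monic morphisms $u_i\colon W\to X_i$ with $X_i\in\cX_{\cT_i}$. A $\cT$-torsion-free functor $F$ embeds into $F/t_1F\oplus F/t_2F$, and $W$ is flat. Hence
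\begin{equation}\label{meet}
(u_1,u_2)^\intercal\colon W\longrightarrow X_1\oplus X_2
\end{equation}
is $\cT$-monic, and $\cT$ is complete. If $W\in\cU_\cT$, then \eqref{meet} splits by Lemma \ref{basic}(3). As $\End(W)$ is local, one of the $u_i$ splits, so $W\in\cU_{\cT_1}\cup\cU_{\cT_2}$. (Locality is used in the same way in \cite{Sauter}.) The other inclusion is clear.

Let $\cT=\bigvee\cT_i$. Then $\cX_\cT=\bigcap\cX_{\cT_i}$, since each $\Ann\{X\}$ is a hereditary torsion class. Every $\cT_i$-monic morphism is $\cT$-monic. Starting from $W$, run through a well-ordering of the indices, and at index $i$ apply a $\cT_i$-monic morphism into $\cX_{\cT_i}$. Repeat this $\omega$ times. The composite is $\cT$-monic. For each $i$ its target is the colimit of a sequence in $\cX_{\cT_i}$, so it lies in $\cX_\cT$.
\end{proof}

From now on $\Zsp\cA$ carries this topology. The class $\cT$ is of \emph{finite type} if every element of a functor in $\cT$ is annihilated by a $\cT$-monic morphism in $\cC$. By Lemma \ref{basic}(2), this is the usual condition that the Gabriel topology has a basis of finitely generated subfunctors. In this case the functors $G_f\in\cT$ generate $\cT$, so $\cX_\cT$ is definable. Applying the definition to the class of $a$ in $G_f$ gives the following.
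\begin{itemize}
\item[($\ast$)] For a $\cT$-monic $f\colon A\to B$ and any $a\colon A\to A'$ in $\cC$, there is a $\cT$-monic $f'\colon A'\to B'$ in $\cC$ such that $f'a$ factors through $f$.
\end{itemize}

\begin{prop}\label{ft}
Every complete class is of finite type. The converse holds if $\cA$ has products or if $\cC$ is countable. If $\cA$ has products, then the closed sets are the sets $\Zsp\cA\cap\cX$ with $\cX$ definable.
\end{prop}

\begin{proof}
Let $\cT$ be complete and $x\in F(C)$ with $F\in\cT$. The subfunctor generated by $x$ is a filtered colimit of functors $G_f$, where $f$ starts in $C$ and annihilates $x$. Choose a $\cT$-monic $u\colon C\to X$ with $X\in\cX_\cT$. Then $\varinjlim\bar G_f(X)=0$, so $u$ factors through one of these $f$. This $f$ is $\cT$-monic. Hence $\cT$ is of finite type.

Now let $\cT$ be of finite type and $W\in\cA$. Suppose that $\cA$ has products, and write $(-)^+=\Hom_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$. Let $F$ be finitely generated and torsion-free, with injective envelope $E$. For finitely presented $G$ we have $\bar G(E^+)\cong\Hom(G,E)^+$. Since $(\cC,\Ab)$ is locally coherent, it follows that $E^+$ is flat. Since $E$ is torsion-free, $E^+\in\cX_\cT$. For $0\neq w\in\bar F(W)\subseteq\bar E(W)$ choose a character of $\bar E(W)$ that does not vanish on $w$. It corresponds to a morphism $W\to E^+$ that does not annihilate $w$. The product of these morphisms over all $(F,w)$ is $\cT$-monic, and its target lies in $\cX_\cT$. So $\cT$ is complete. The last claim follows, because a set of functors $G_f$ generates a class of finite type by Section \ref{sp}.

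Suppose that $\cC$ is countable. Consider a $\cT$-monic $f\colon A\to B$ in $\cC$ and a morphism $a\colon A\to W$. Choose a countable pure subobject $W_0\subseteq W$ through which $a$ factors, and write it as the colimit of $A=C_0\to C_1\to\cdots$. By ($\ast$) there is a compatible sequence of $\cT$-monic morphisms $f_n\colon C_n\to B_n$ with $f_0=f$. Push out their colimit along $W_0\to W$. We get a $\cT$-monic $W\to W'$ whose composite with $a$ factors through $f$. Treat all pairs $(f,a)$ in this way by transfinite composition, and repeat $\omega$ times. The result is a $\cT$-monic morphism into $\cX_\cT$.
\end{proof}

The countability hypothesis cannot be relaxed to cardinality $\aleph_1$.

\begin{exa}\label{aleph}
Let $S=\mathbb Q\oplus\bigoplus_{\beta<\omega_1}\mathbb Qe_\beta$ with $e_\beta e_\gamma=0$, and let $L_\alpha$ be the ideal spanned by the $e_\beta$ with $\beta\geq\alpha$. Let $\cC$ consist of the finite direct sums of objects $B$ and $C_\alpha$ $(\alpha<\omega_1)$ with
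\[
\End(B)=S,\qquad\Hom(C_\alpha,B)=S/L_\alpha,\qquad\Hom(C_\alpha,C_\beta)=\mathbb Q\quad(\alpha\leq\beta),
\]
and no other non-zero morphisms. Composition is given by multiplication and the projections $S/L_\beta\to S/L_\alpha$. Put $\cT=\{F\mid F(B)=0\}$. The morphisms $f_\alpha=1+L_\alpha\colon C_\alpha\to B$ are $\cT$-monic, so $\cT$ is of finite type. We have $B\in\cX_\cT$, and we claim that $\cU_\cT=\emptyset$.

Let $X\in\cX_\cT$. The kernel of $\Hom(f_\alpha,-)$ is concentrated in $B$, with value $L_\alpha$. Hence $X(C_\alpha)=X(B)/X(B)L_\alpha$. The $S$-module $X(B)$ is flat and therefore free. So $X$ is a coproduct of copies of $B$, and it suffices to show that $B$ is not pure-injective. We have
\[
\Ext^1_{\Mod\cC}(\varinjlim C_\alpha,B)=\limone S/L_\alpha=\limone\mathbb Q^{(\alpha)}.
\]
There are injective maps $g_\alpha\colon\alpha\to\mathbb N$ for $\alpha<\omega_1$ such that any two differ at only finitely many points of their common domain \cite[proof of Theorem II.5.9]{Kunen}. They define an element of $\varprojlim\mathbb Q^\alpha/\mathbb Q^{(\alpha)}$. It does not come from a map $\omega_1\to\mathbb Q$, since such a map has an infinite fibre below some $\alpha<\omega_1$. Hence $\limone\mathbb Q^{(\alpha)}\neq0$, which proves the claim.

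So $\cT$ is not complete, by Theorem \ref{top}. Moreover, $\cX_\cT$ is a non-zero definable subcategory without non-zero pure-injective objects.
\end{exa}

\section{From exact structures to closed sets}

Let $\cE$ be an exact structure on $\cC$. A sequence $\delta=(f,g)$ in $\cE$ has the defects $\delta_*=G_f$ and $\delta^*=\coker\Hom_\cC(-,g)$. Let $\cT_\cE$ consist of the functors in $(\cC,\Ab)$ each of whose elements is annihilated by an $\cE$-monomorphism.

\begin{lem}\label{TE}
The class $\cT_\cE$ is a complete hereditary torsion class, generated by the $\delta_*$ with $\delta\in\cE$. Moreover, $\cX_{\cT_\cE}=\cX_\cE$ and $\cU_{\cT_\cE}=\cU_\cE$.
\end{lem}

\begin{proof}
Closure under subobjects and quotients is clear. Closure under extensions, and hence under coproducts, follows by composing $\cE$-monomorphisms. The class of a morphism $a$ in $\delta_*$ is annihilated by the pushout of $f$ along $a$, so $\delta_*\in\cT_\cE$. These functors generate $\cT_\cE$ by definition.

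By (L1) and Lemma \ref{basic}, every $\bE$-monomorphism is $\cT_\cE$-monic. The long exact $\Ext$-sequence gives $\cX_\cE\subseteq\cX_{\cT_\cE}$. So $\cT_\cE$ is complete by (L3). Conversely, let $X\in\cX_{\cT_\cE}$. Then every $\bE$-monomorphism starting in $X$ is pure. Hence $X\in\cX_\cE$, and $X$ is $\bE$-injective if it is pure-injective.
\end{proof}

\begin{lem}\label{sub}
\begin{itemize}
\item[(1)] If $(f,g)$ is a kernel-cokernel pair with $G_f\in\cT_\cE$, then $(f,g)\in\cE$.
\item[(2)] Every functor $G_f\in\cT_\cE$ is isomorphic to $\delta_*$ for some $\delta\in\cE$.
\item[(3)] For every hereditary torsion class $\cT$, the class $\cE^\cT=\{\delta\in\cE\mid\delta_*\in\cT\}$ is an exact structure.
\end{itemize}
\end{lem}

\begin{proof}
If $G_f\in\cT_\cE$, then some $j=hf$ is an $\cE$-monomorphism. So (1) is the obscure axiom \cite[Proposition 2.16]{Buehler}. For (2), the morphism $(f,j)^\intercal$ is an $\cE$-monomorphism by \cite[Proposition 2.12]{Buehler}, and it defines the same functor as $f$.

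(3) The $\cT$-monic $\cE$-monomorphisms include the identities and are closed under composition. The covariant defect of a pushout of $\delta$ is a subfunctor of $\delta_*$, and that of a pullback is a quotient of $\delta_*$. The remaining axiom, on compositions of epimorphisms, follows from the others by the dual of \cite[Appendix A]{Keller}.
\end{proof}

\begin{thm}\label{main}
Let $\cC$ be an essentially small additive category. The assignments $\cE\mapsto\cX_\cE$ and $\cE\mapsto\cU_\cE$ are order reversing bijections from the exact structures on $\cC$ to
\begin{itemize}
\item[(1)] the definable subcategories of $\cA$ containing $\cX_{\cE_\top}$, and
\item[(2)] the closed subsets of $\Zsp\cA$ containing $\cU_{\cE_\top}$.
\end{itemize}
In both cases the inverse sends a class of objects to the sequences in $\cE_\top$ that are made exact by $\Hom(-,X)$ for all $X$ in the class.
\end{thm}

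\begin{proof}
Both assignments are well defined by Lemma \ref{TE}. Theorem \ref{top} gives $\cT_\cE=\Ann\cX_\cE=\Ann\cU_\cE$, and Lemma \ref{sub}(1) gives $\cE=\cE_\top^{\cT_\cE}$. This proves injectivity, the formula for the inverse, and the claim on the order.

Let $\cX\supseteq\cX_{\cE_\top}$ be defined by a family of functors $G_f$. They lie in $\Ann\cX_{\cE_\top}=\cT_{\cE_\top}$, so they are defects of sequences in $\cE_\top$ by Lemma \ref{sub}(2). These sequences belong to $\cE=\cE_\top^{\Ann\cX}$. Hence $\cX\subseteq\cX_\cE\subseteq\cX$.

Let $\cT$ be complete with $\cU_\cT\supseteq\cU_{\cE_\top}$. Taking annihilators gives $\cT\subseteq\cT_{\cE_\top}$. So $\cX_\cT$ contains $\cX_{\cE_\top}$, and it is definable by Proposition \ref{ft}. Thus $\cX_\cT=\cX_\cE$ for some $\cE$, and $\cU_\cT=\cU_\cE$.
\end{proof}

\section{The stable purity category}

We fix an exact structure $\cE$ on $\cC$. Let $\bD_\cE\subseteq\Mod\cC$ consist of the $\cE$-effaceable functors. Dually to Section 3, it is a hereditary torsion class generated by the $\delta^*$ with $\delta\in\cE$, and each of its members that is finitely presented in $\Mod\cC$ is such a defect. A finitely generated subfunctor of $\delta^*$ is the defect of a pullback of $\delta$, so it is finitely presented. Hence $\bD_\cE$ is locally coherent, and its finitely presented objects are the $\delta^*$. Compare \cite{Enomoto}.

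For $X\in\cA$ put $\Phi X=\Ext^1_{\bE}(-,X)|_\cC$. An $\bE$-exact sequence $\delta\colon X\xrightarrow{f}Y\xrightarrow{g}Z$ gives an exact sequence
\[
0\longrightarrow X\longrightarrow Y\longrightarrow Z\longrightarrow\Phi X\longrightarrow\Phi Y
\]
in $\Mod\cC$. We again write $\delta^*$ for the cokernel of $g$ in $\Mod\cC$, so $\delta^*=\ker\Phi f$. If $Y$ is $\bE$-injective, then $\delta^*=\Phi X$. Thus $\Phi$ is a functor $\cA\to\bD_\cE$ by (L2) and (L3).

\begin{lem}\label{formula}
Let $\delta$ be as above and $V\in\cA$. If $\delta\in\cE$ or $V$ is pure-injective, then $a\mapsto\Phi(a)|_{\delta^*}$ induces an isomorphism $\coker\Hom(f,V)\to\Hom(\delta^*,\Phi V)$.
\end{lem}

\begin{proof}
For $W\in\cA$, pulling back extensions gives a natural map
\[
\theta_W\colon\Ext^1_{\bE}(W,V)\longrightarrow\Hom(W,\Phi V).
\]
It is bijective for $W\in\cC$ by Yoneda's lemma. We show that it is bijective for all $W$ if $V$ is pure-injective. Choose an $\bE$-exact sequence $V\to Q\to V'$ with $Q$ being $\bE$-injective, and let $N$ be the image of $Q\to V'$ in $\Mod\cC$. Since $V$ and $Q$ are pure-injective, $\Ext^1_{\Mod\cC}(W,-)$ vanishes on $V$ and on $N=Q/V$. Hence
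\[
\Hom(W,Q)\longrightarrow\Hom(W,V')\longrightarrow\Hom(W,\Phi V)\longrightarrow0
\]
is exact. The cokernel of the first map is $\Ext^1_{\bE}(W,V)$, as required.

In both cases $\theta_Y$ and $\theta_Z$ are bijective, so
\[
\coker\Hom(f,V)\cong\ker\Ext^1_{\bE}(g,V)\cong\ker\Hom(g,\Phi V)=\Hom(\delta^*,\Phi V).
\]
The composite sends $a$ to the map $h\mapsto a\delta h$, which is $\Phi(a)|_{\delta^*}$.
\end{proof}

In particular, $\Hom(\delta^*,\Phi V)\cong\bar\delta_*(V)$ for $\delta\in\cE$. As the $\delta^*$ are finitely presented generators, $\Phi$ commutes with filtered colimits and sends pure monomorphisms to monomorphisms.

\begin{thm}\label{stable}
The functor $\Phi$ induces
\begin{itemize}
\item[(1)] an equivalence from the category of pure-injective objects of $\cA$, modulo the morphisms factoring through $\bE$-injectives, to the category of injective objects of $\bD_\cE$, and
\item[(2)] a homeomorphism $\Zsp\cA\setminus\cU_\cE\to\Sp\bD_\cE$.
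\end{itemize}
\end{thm}

\begin{proof}
(1) Apply Lemma \ref{formula} with $Y$ being $\bE$-injective. For pure-injective $V$, it shows that $\Hom(X,V)\to\Hom(\Phi X,\Phi V)$ is surjective and that its kernel consists of the morphisms factoring through an $\bE$-injective.

Every $N\in\bD_\cE$ embeds into $\Phi V'$ for some pure-injective $V'$. Indeed, choose a projective presentation $Y\to Z\to N\to0$ in $\Mod\cC$. By (L2), $Y\to Z$ is an $\bE$-epimorphism. If $X$ is its kernel, then $N\subseteq\Phi X\subseteq\Phi\PE(X)$.

Let $V$ be pure-injective and $\Phi V\to N$ a monomorphism. Its composite with $N\to\Phi V'$ equals $\Phi(a)$ for some $a\colon V\to V'$. Choose an $\bE$-monomorphism $i\colon V\to Q$ into an $\bE$-injective. Then $(a,i)^\intercal$ is the first morphism of an $\bE$-exact sequence $\delta$ with $\delta^*=\ker\Phi(a)=0$. So $\delta$ is pure-exact and splits. Hence $\Phi(a)$ splits, and so does $\Phi V\to N$. Thus $\Phi V$ is injective.

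Conversely, an injective object is a direct summand of some $\Phi V$. By Lemma \ref{local} the corresponding idempotent lifts to $\End(V)$, so the summand is in the essential image.

(2) Let $U\in\Zsp\cA\setminus\cU_\cE$. Then $\Phi U\neq0$, and its endomorphism ring is a quotient of the local ring $\End(U)$. So $\Phi U\in\Sp\bD_\cE$. If $\Phi U\cong\Phi U'$, lift mutually inverse isomorphisms to morphisms $a$ and $b$. Then $1-ba$ lies in a proper ideal of $\End(U)$, so $ba$ is invertible and $U\cong U'$.

An object $I\in\Sp\bD_\cE$ is uniform and embeds into some $\Phi W$. By Lemma \ref{crit} it embeds into $\Phi U$ for some $U\in\Zsp\cA$. Hence $I\cong\Phi U$, and the map is bijective.

The closed sets of $\Sp\bD_\cE$ have the preimages $\cU(\Delta)\setminus\cU_\cE$, where $\Delta\subseteq\cE$ and
\[
\cU(\Delta)=\{U\in\Zsp\cA\mid\bar\delta_*(U)=0\text{ for all }\delta\in\Delta\}.
\]
We have $\cU(\Delta)=\cU_{\cE'}$ for $\cE'=\cE^{\Ann\cU(\Delta)}$, so this set is closed. Conversely, by Theorem \ref{main} every closed set containing $\cU_\cE$ equals $\cU_{\cE'}=\cU(\cE')$ for some $\cE'\subseteq\cE$.
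\end{proof}

\begin{rem}\label{no}
Suppose that the category of pure-injective objects of $\cA$ has products, as it would if it were the category of injectives of a Grothendieck category. For $C\in\cC$ take the first two terms $Q^0\to Q^1$ of a pure-injective resolution. On pure-injectives, $\Hom(C,-)$ is the cokernel of $\Hom(Q^1,-)\to\Hom(Q^0,-)$, so it commutes with these products. They are therefore the products in $\Mod\cC$. For $X_i\in\cA$, the pure subfunctor $\prod X_i$ of $\prod\PE(X_i)$ is then flat. So $\cA$ has products.
\end{rem}

Theorems \ref{main} and \ref{stable}, together with Section \ref{sp}, show that
\begin{equation}\label{serre}
\cE'\longmapsto\cS_{\cE'}=\{\delta^*\mid\delta\in\cE'\}
\end{equation}
is a lattice isomorphism from the exact structures $\cE'\subseteq\cE$ to the Serre subcategories of $\fp\bD_\cE$. For idempotent complete $\cC$ this is due to Enomoto \cite{Enomoto}.

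Following \cite[Section 4]{Schlegel}, call $\delta\colon X\to Y\to Z$ in $\cE\setminus\cE'$ \emph{almost $\cE'$-exact} if for every $h\colon Z'\to Z$ in $\cC$, the pullback of $\delta$ along $h$ lies in $\cE'$ or $Y\oplus Z'\to Z$ is an $\cE'$-epimorphism. The two sequences in question have as defects the subfunctor of $\delta^*$ generated by $h$ and the corresponding quotient. So the condition says that $\delta^*$ is simple in $\fp\bD_\cE/\cS_{\cE'}$.

\begin{coro}\label{endo}
The assignment $U\mapsto\{\delta\in\cE\mid\bar\delta_*(U)=0\}$ is a bijection between
\begin{itemize}
\item[(1)] the points $U\in\Zsp\cA\setminus\cU_\cE$ such that $\bar\delta_*(U)$ has finite length over $\End(U)$ for all $\delta\in\cE$, and
\item[(2)] the maximal exact structures $\cE'\subsetneq\cE$ such that $\cE$ contains an almost $\cE'$-exact sequence.
\end{itemize}
\end{coro}

\begin{proof}
By Theorem \ref{stable}, the points in (1) correspond to the $I\in\Sp\bD_\cE$ such that $\Hom(G,I)$ has finite length over $\End(I)$ for all $G\in\fp\bD_\cE$. The structures in (2) correspond to the maximal Serre subcategories $\cS$ such that $\fp\bD_\cE/\cS$ has a simple object. We compare these as in \cite[Proposition 6.23]{KrauseM}.

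Given such an $\cS$, maximality shows that $\fp\bD_\cE/\cS$ is a length category with a single simple object $S$. So the closed set of $\cS$ consists only of the injective envelope $I$ of $S$. As $\Hom(S,I)$ is simple over $\End(I)$, all $\Hom(G,I)$ have finite length.

Given such an $I$, put $\cS=\{G\mid\Hom(G,I)=0\}$. Then $\Hom(-,I)$ is exact and faithful on $\fp\bD_\cE/\cS$, which is therefore a non-zero length category. Each of its simple objects embeds into the uniform object $I$, so there is only one. Hence $\cS$ is maximal.
\end{proof}

\section{Strongly definable subcategories}

The \emph{quasi-product} of objects $X_i\in\cA$ is the flat cover of $\prod X_i$, see \cite{BG, Sauter}. Let $\cX\subseteq\cA$ be closed under direct summands. By the defining property of a cover, the quasi-product lies in $\cX$ if and only if every morphism from an object of $\cA$ to $\prod X_i$ factors through an object of $\cX$. Thus $\cX$ is \emph{saturated} if it is closed under coproducts, pure subobjects, pure quotients and pure-injective envelopes, and satisfies the following condition.
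\begin{itemize}
\item[($\Pi$)] Every morphism from an object of $\cA$ to a product of pure-injective objects of $\cX$ factors through an object of $\cX$.
\end{itemize}
A saturated subcategory is closed under filtered colimits, since these are pure quotients of coproducts.

\begin{thm}\label{sat}
If $\cX$ is saturated, then $\cT=\Ann\cX$ is complete and $\cX=\cX_\cT$. The sets $\Zsp\cA\cap\cX$ with $\cX$ saturated are stable under finite unions and arbitrary intersections.
\end{thm}

\begin{proof}
Let $\mathcal W$ be the class of objects of $\cA$ that have a $\cT$-monic morphism into $\cX$. The target can always be chosen pure-injective.

We first show that $\cC\subseteq\mathcal W$. Let $F$ be finitely generated and torsion-free, and let $0\neq x\in F(C)$. The subfunctor generated by $x$ is not in $\Ann\cX$. So some morphism from $C$ to an object of $\cX$ does not annihilate $x$, and we may take this object to be pure-injective. Now apply ($\Pi$) to the product of these morphisms over all $(F,x)$.

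Next let $W=\varinjlim_{\alpha<\kappa}W_\alpha$, where $\kappa$ is a limit ordinal and $W_\alpha\in\mathcal W$. We show that $W\in\mathcal W$. Choose $\cT$-monic morphisms $W_\alpha\to Q_\alpha$ with $Q_\alpha\in\cX$ pure-injective. No compatibility between them is assumed. Put
\[
Y=\bigoplus_{\alpha<\kappa}W_\alpha,\qquad P=\prod_{\gamma<\kappa}Q_\gamma,\qquad P_\alpha=\prod_{\gamma<\alpha}Q_\gamma,\qquad P'=\bigcup_{\alpha<\kappa}P_\alpha\subseteq P.
\]
Let $v\colon Y\to P$ have the components $W_\alpha\to W_\gamma\to Q_\gamma$ for $\alpha\leq\gamma$, and zero otherwise. The kernel $K$ of $Y\to W$ is the union of the kernels $K_\alpha$ of the split epimorphisms $\bigoplus_{\beta\leq\alpha}W_\beta\to W_\alpha$. Each $K_\alpha$ is a direct summand of $Y$, and $v(K_\alpha)\subseteq P_\alpha$. So $v$ induces $\bar v\colon W\to P/P'$.

For torsion-free $F$, the map $\bar F(\bar v)$ is injective. Indeed, a non-zero element of $\bar F(W)$ comes from some $\bar F(W_\alpha)$. For all $\beta\geq\alpha$ it has non-zero image in $\bar F(Q_\beta)$, hence in $\bar F(P/P_\beta)$. So its image in $\bar F(P/P')=\varinjlim\bar F(P/P_\beta)$ is non-zero.

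We construct a chain of objects $L_\alpha\in\cX$ with compatible factorisations $K_\alpha\to L_\alpha\to P_\alpha$ of $v|_{K_\alpha}$. Suppose that this is done for all $\beta<\alpha$. The subobject $\bigcup_{\beta<\alpha}K_\beta$ is pure in $K_\alpha$. So its pushout along $\bigcup_{\beta<\alpha}K_\beta\to\varinjlim_{\beta<\alpha}L_\beta$ lies in $\cA$, and it maps to $P_\alpha$. By ($\Pi$) this map factors through some $L_\alpha\in\cX$.

Put $L=\varinjlim L_\alpha\in\cX$. Pushing out $K\to Y$ along $K\to L$ gives a pure-exact sequence $L\to Y'\to W$ and a morphism $Y'\to P$ that maps $L$ into $P'$. Extend the envelope $L\to\PE(L)$ to $Y'$. By ($\Pi$), the resulting morphism $Y'\to P\times\PE(L)$ factors through some $X\in\cX$. Then $L\to X$ is a pure monomorphism, so $X/L\in\cX$. Now $\bar v$ factors as
\[
W=Y'/L\longrightarrow X/L\longrightarrow P/P'.
\]
Hence $W\to X/L$ is $\cT$-monic, and $W\in\mathcal W$.

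Every infinite directed set is the union of a well-ordered chain of directed subsets of smaller cardinality \cite[Lemma 1.6]{AR}. By induction on the cardinality, $\mathcal W$ contains all directed colimits of objects of $\cC$. So $\mathcal W=\cA$, and $\cT$ is complete. By Lemma \ref{basic}(3), every object of $\cX_\cT$ is a pure subobject of an object of $\cX$. Hence $\cX=\cX_\cT$.

Intersections of saturated subcategories are saturated. Let $\cX_1,\cX_2$ be saturated and put $\cT=\Ann\cX_1\cap\Ann\cX_2$. By \eqref{meet}, every $X\in\cX_\cT$ is a pure subobject of some $Q_1\oplus Q_2$ with $Q_i\in\cX_i$ pure-injective. So $\PE(X)$ is a direct summand of $Q_1\oplus Q_2$. It follows that $\cX_\cT$ is closed under pure-injective envelopes and inherits ($\Pi$) from $\cX_1$ and $\cX_2$. Thus it is saturated, and $\cU_\cT=\Zsp\cA\cap(\cX_1\cup\cX_2)$ by Theorem \ref{top}.
\end{proof}

By Theorem \ref{top} and Proposition \ref{ft}, a saturated subcategory is therefore definable and determined by its points. The next proof combines a diagonal argument of Mittag-Leffler type, as in \cite{Emmanouil}, with a universal extension, as in \cite{GT}.

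\begin{thm}\label{count}
Let $\cC$ be countable and $\cX$ saturated. Then every $W\in\cA$ has a left $\cX$-approximation. Hence $\cX$ is closed under all quasi-products, and it is strongly definable.
\end{thm}

\begin{proof}
Put $\cT=\Ann\cX$. Let $D\in\cC$. By ($\ast$) and countability, there is a sequence of $\cT$-monic morphisms in $\cC$ that starts in $D$ and has its colimit in $\cX$. Morphisms into $\cX$ extend along each step, so this gives a left $\cX$-approximation of $D$.

Next let $W$ be countable. A morphism from $W$ to a pure-injective $Q\in\cX$ factors through the envelope of a countable pure subobject of $Q$, and these envelopes form a set up to isomorphism. By ($\Pi$) and Theorem \ref{sat}, there is thus a $\cT$-monic $u\colon W\to W'$ with $W'\in\cX$ such that $\Hom(u,Q)$ is surjective for all pure-injective $Q\in\cX$. Passing to a pure subobject, we may assume that $W'$ is countable. Write $u$ as the colimit of a sequence $f_n\colon C_n\to B_n$ in $\cC$. Let $K_n$ and $G_n$ be the kernel and cokernel of $\Hom_\cC(f_n,-)$.

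The generator of $G_n/tG_n$ vanishes in $W'$, hence in $W$, hence in some $C_m$. So $G_m\to G_n$ has its image in $tG_n$. Therefore $\varprojlim\bar G_n(X)=0$ for $X\in\cX$, and we obtain an exact sequence
\[
\Hom(W',X)\longrightarrow\Hom(W,X)\longrightarrow\limone\bar K_n(X)\longrightarrow\Ext^1_{\Mod\cC}(W',X).
\]
It follows that $\limone\bar K_n(Q)=0$ for all pure-injective $Q\in\cX$.

Write $K_{n,m}$ for the image of $K_m\to K_n$. We claim that for each $n$ there are $m>n$ and a finitely generated subfunctor $H_n\subseteq K_n$ such that
\begin{equation}\label{ML}
\bar K_{n,m}(X)\subseteq\bar H_n(X)+\bar K_{n,l}(X)\qquad\text{for all }l>m\text{ and }X\in\cX.
\end{equation}
Suppose not, and write $K_n$ as an ascending union of finitely generated subfunctors $J_m$. For each $m>n$ there are $l(m)>m$, $X_m\in\cX$ and $y_m\in\bar K_m(X_m)$ whose image in $\bar K_n(X_m)$ lies outside $\bar J_m(X_m)+\bar K_{n,l(m)}(X_m)$. We may take $X_m$ to be pure-injective. Put $Q=\PE(\bigoplus X_m)$ and $y_j=0$ for $j\leq n$. There are $z_j\in\bar K_j(Q)$ with $y_j=z_j-z_{j+1}$, where we suppress the transition maps. Choose $m>n$ with $z_n\in\bar J_m(Q)$, and extend the projection onto $X_m$ to $\pi\colon Q\to X_m$. Then $\pi z_n=y_m+\pi z_{l(m)}$ in $\bar K_n(X_m)$, a contradiction. This proves the claim.

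After passing to a subsequence, \eqref{ML} holds with $m=n+1$. Then every class in $\limone\bar K_n(X)$ has a representative in $\prod\bar H_n(X)$. Indeed, shifting a representative $(y_n)$ by one step, we may assume $y_n\in\bar K_{n,n+1}(X)$. Put $z_0=0$. By \eqref{ML} we can recursively write $y_n-z_n=y_n'-z_{n+1}$ with $y'_n\in\bar H_n(X)$ and $z_{n+1}\in\bar K_{n+1,n+2}(X)$.

Let $H_n$ be generated by $B_n\to D_n$, and let $D_n\to D_n'$ be a left $\cX$-approximation. Put $Y=\bigoplus D'_n$ and let $d_n\colon B_n\to Y$ be the induced morphisms, so $d_nf_n=0$. Push out the telescope sequence
\[
0\longrightarrow\bigoplus B_n\longrightarrow\bigoplus B_n\longrightarrow W'\longrightarrow0
\]
along $(d_n)$. We obtain a pure extension $W''\in\cX$ of $W'$ by $Y$. A morphism $W''\to X$ is given by $h\colon Y\to X$ and $b_n\colon B_n\to X$ with $b_n-b_{n+1}=hd_n$. Since $d_nf_n=0$, the morphisms $C_n\to B_n\to W''$ define $W\to W''$.

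Let $g\colon W\to X$ with $X\in\cX$. As $\varprojlim\bar G_n(X)=0$, each restriction $C_n\to X$ equals $b_nf_n$ for some $b_n$. By the previous step we can change the $b_n$ by elements of $\bar K_n(X)$ so that $b_n-b_{n+1}\in\bar H_n(X)$. Then $b_n-b_{n+1}=hd_n$ for some $h\colon Y\to X$. So $g$ extends to $W''$, and $W\to W''$ is a left $\cX$-approximation.

Finally let $W$ be arbitrary. A morphism $a\colon C\to W$ with $C\in\cC$ factors through a countable pure subobject. Push out the approximation of this subobject. We get a morphism $W\to W_1$ along which all morphisms into $\cX$ extend, and whose composite with $a$ factors through $\cX$. Treat all $a$ by transfinite composition and repeat $\omega$ times. Every morphism from an object of $\cC$ to the colimit factors through $\cX$, so the colimit lies in $\cX_\cT=\cX$. This gives the required approximation.
\end{proof}

\section{Lattices of exact structures}

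We use two results from lattice theory. Every distributive algebraic lattice with at most $\aleph_1$ compact elements is the ideal lattice of a von Neumann regular ring, possibly without unit \cite{Wehrung}. On the other hand, there is a distributive algebraic lattice with $\aleph_2$ compact elements that is not the congruence lattice of any lattice \cite{Ruzicka}. The latter refines Wehrung's solution of Dilworth's problem \cite{WehrungCLP}.

\begin{lem}\label{con}
For a locally coherent category $\cB$, the Serre subcategories of $\fp\cB$ form a lattice isomorphic to the congruence lattice of a lattice.
\end{lem}

\begin{proof}
Let $M$ be the coproduct of countably many copies of each finitely presented object. Its finitely generated subobjects are finitely presented and form a lattice $L$. A Serre subcategory $\cS$ defines a congruence on $L$, in which $a\equiv b$ if $(a+b)/(a\cap b)\in\cS$.

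Conversely, let $\equiv$ be a congruence and $a\subseteq b$ in $L$. Let $c\in L$ satisfy $c\cong b/a$ and $b\cap c=0$. The graph $\Gamma\in L$ of the epimorphism $b\to c$ satisfies
\[
\Gamma\cap b=a,\qquad\Gamma\cap c=0,\qquad\Gamma+b=\Gamma+c=b+c.
\]
So each of $a\equiv b$ and $0\equiv c$ is equivalent to $\Gamma\equiv b+c$. Two intervals with isomorphic quotients admit a common $c$. Hence the condition $a\equiv b$ depends only on the isomorphism class of $b/a$. For $a\subseteq a'\subseteq b$, we have $a\equiv b$ if and only if $a\equiv a'$ and $a'\equiv b$. So the quotients $b/a$ with $a\equiv b$ form a Serre subcategory. The two constructions preserve inclusions and are mutually inverse.
\end{proof}

\begin{lem}\label{reg}
The ideal lattice of a von Neumann regular ring $R$ is isomorphic to the lattice of exact structures on an abelian category.
\end{lem}

\begin{proof}
The ring $R$ is the directed union of the unital regular rings $eRe$ with $e$ idempotent. Let $\cP$ consist of the direct summands of finite direct sums of the modules $eR$. It is an abelian category in which all short exact sequences split. The ideals of $R$ correspond to the ideals of $\cP$. A morphism in $\cP$ generates the same ideal as the identity of its image. So the ideals correspond to the subcategories closed under finite direct sums and summands, which are the Serre subcategories of $\cP$.

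Let $\cC$ be the abelian category of morphisms $x\colon X_1\to X_0$ in $\cP$. The projective objects are the monomorphisms, and there are enough of them. Every $x$ is the direct sum of $\ker x\to0$ and a projective object, so $x\mapsto\ker x$ identifies the projectively stable category of $\cC$ with $\cP$. The $\cE_\top$-effaceable functors are those vanishing on projectives. Hence $\bD_{\cE_\top}\simeq\Mod\cP$ and $\fp\bD_{\cE_\top}\simeq\cP$. Now apply \eqref{serre}.
\end{proof}

\begin{thm}\label{lattice}
The exact structures on an essentially small additive category form a distributive algebraic lattice. Every distributive algebraic lattice with at most $\aleph_1$ compact elements is the lattice of exact structures on an essentially small abelian category. There is a distributive algebraic lattice with $\aleph_2$ compact elements that is not the lattice of exact structures on any essentially small additive category.
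\end{thm}

\begin{proof}
By \eqref{serre} and Lemma \ref{con}, the lattice of exact structures is the congruence lattice of a lattice. Such lattices are distributive and algebraic, and the last claim follows from \cite{Ruzicka}. The second claim follows from \cite{Wehrung} and Lemma \ref{reg}.
\end{proof}

\end{document}
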